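# Energy decreasing regular homotopies of surfaces in $\mathbb R^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sublevel sets of the Willmore energy on the space of immersions of a closed surface $\Sigma$ into $\mathbb R^4$. We show that two immersions with different energies and the same normal Euler number $e$, where $|e|\ge 4-2\chi(\Sigma)$, are joined by a regular homotopy along which the energy is strictly monotone. No upper bound on the energy is required. This covers all immersed spheres, and all but finitely many regular homotopy classes of any other surface. In particular, the energy barriers known for spheres in $\mathbb R^3$ have no counterpart in $\mathbb R^4$. The condition on $e$ cannot be dropped. As an application, knotted projective planes have energy above $8\pi$.

## 1. Introduction

Let $\Sigma$ be a closed connected surface of Euler characteristic $\chi$, orientable or not. The *Willmore energy* of a smooth immersion $f:\Sigma\to\mathbb R^4$ is
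$$\mathcal W(f)=\frac14\int_\Sigma|\vec H|^2\,d\mu ,$$
where $\vec H$ is the trace of the second fundamental form. By [Sma59, Hir59], the regular homotopy class of $f$ is determined by the Euler number $e(f)\in2\mathbb Z$ of its normal bundle. The two quantities are related by the classical inequality
$$\mathcal W(f)\ge 2\pi(\chi+|e(f)|). \tag{1.1}$$
Equality characterizes the twistor projections of holomorphic curves and their mirror images, see [Fri84, HMB17].

A basic question is whether an immersion can be deformed to a simpler one without raising its energy. For spheres in $\mathbb R^3$ with $\mathcal W\le8\pi$, the Willmore flow provides such a deformation to a round sphere [KS04]. Above $8\pi$ the flow may become singular [Bla09], and this is not a defect of the flow. Mäder-Baumdicker and Seidel [MBS25] proved that for $8\pi<\Lambda\le12\pi$ the immersed spheres in $\mathbb R^3$ with $\mathcal W\le\Lambda$ form four path components, two of which contain no round sphere. They raise the problem of counting the components for every $\Lambda$, and they explain why their method, based on multiple points, cannot go beyond $16\pi$.

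In $\mathbb R^4$ much is known about critical points. Willmore spheres are classified in [Eji88, Mus90, Mon00], and Willmore surfaces of large normal degree in [LPP05, LP08]. For recent progress on minimizers see [BK26, CLW26, NW26]. Such results do not determine the components of the sublevel sets, since a component need not contain a critical point. Indeed, the two extra components found in [MBS25] contain none. To our knowledge, the components in $\mathbb R^4$ have not been determined at any level above $8\pi$, even for spheres. Our goal is to treat all levels at once.

**Definition 1.1.** For $e\in2\mathbb Z$ and $\Lambda>0$ let $\mathcal I_e(\Lambda)$ be the set of smooth immersions $f:\Sigma\to\mathbb R^4$ with $e(f)=e$ and $\mathcal W(f)\le\Lambda$. A *regular homotopy* is a smooth family $(f_t)_{t\in[0,1]}$ of immersions.

Our main result is the following.

**Theorem 1.2.** *Let $f_0,f_1:\Sigma\to\mathbb R^4$ be immersions with the same normal Euler number $e$, and suppose that*
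$$|e|\ge4-2\chi. \tag{1.2}$$
*If $\mathcal W(f_0)>\mathcal W(f_1)$, then there is a regular homotopy $(f_t)$ from $f_0$ to $f_1$ such that $t\mapsto\mathcal W(f_t)$ is strictly decreasing.*

Notice that both ends are prescribed and that either may be a critical point. For the sphere, (1.2) always holds. For the projective plane it excludes only $e=0$, and for the torus and the Klein bottle it excludes $e=0,\pm2$. The question about components now has a simple answer.

**Theorem 1.3.** *Suppose that (1.2) holds and that $\Lambda>2\pi(\chi+|e|)$. Then any two elements of $\mathcal I_e(\Lambda)$ are joined by a regular homotopy inside $\mathcal I_e(\Lambda)$.*

Taking a round sphere for $f_1$ in Theorem 1.2, we obtain

**Corollary 1.4.** *Every non-round immersion $f:\mathbb S^2\to\mathbb R^4$ with $e(f)=0$ can be deformed to a round sphere through immersions of strictly decreasing Willmore energy.*

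This applies to every sphere immersed in $\mathbb R^3\subset\mathbb R^4$. By uniqueness, the singular flows of [Bla09] are also singular Willmore flows in $\mathbb R^4$. In the terminology of [MBS25], their singularities are unavoidable in $\mathbb R^3$ and become avoidable in $\mathbb R^4$.

Some condition on $e$ is necessary.

**Proposition 1.5.** *If $\Sigma$ is a torus and $2\pi^2\le\Lambda<8\pi$, then $\mathcal I_0(\Lambda)$ is not path-connected.*

We do not decide the other classes excluded by (1.2), and we make no claim about other codimensions.

Our homotopies are not given by the Willmore flow. We use the description of conformal immersions due to Pedit and Pinkall [PP98], developed in [FLPP01, BFLPP02]. It writes an immersion as the quotient of two solutions of a linear Cauchy–Riemann type equation, and its energy as a constant plus the squared $L^2$-norm of a coefficient. We move this coefficient rather than the surface. That idea appears for surfaces in $\mathbb R^3$ in the numerical work [CPS13].

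Condition (1.2) says that the equation has quaternionic index at least two, so that two independent solutions exist for every coefficient. Two difficulties remain. The quotient may acquire branch points, and the space of solutions may jump in dimension. In the interior of a path both are removed by general position. At the prescribed ends this is not possible, and there we use a nondegeneracy statement, Lemma 3.2, which also shows that critical points above the level (1.1) are unstable.

Section 2 sets up the linear description. Section 3 contains the proofs of the results above, and Section 4 gives the application to knotted surfaces. Standard facts on the linear equation are proved in the appendix.

## 2. Geometric preliminaries

### 2.1. Notation

We identify $\mathbb R^4$ with the quaternions $\mathbb H$, and $\mathbb S^2$ with the unit imaginary quaternions. Let $\hat\Sigma$ be the orientation double cover of $\Sigma$, with its canonical orientation and deck transformation $\tau$. It has two components if $\Sigma$ is orientable.

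A function or form on $\hat\Sigma$ is *even* or *odd* if $\tau^*$ multiplies it by $1$ or $-1$. Even objects are the same as objects on $\Sigma$. Odd $2$-forms can be integrated over $\Sigma$, and Stokes' theorem holds for them. Unless stated otherwise, functions and $1$-forms are smooth, even and $\mathbb H$-valued.

A conformal structure on $\Sigma$ gives a complex structure $J$ on $\hat\Sigma$ that is reversed by $\tau$. For a $1$-form $\eta$ and oriented conformal coordinates $(x,y)$ we write
$$*\eta=\eta\circ J,\qquad |\eta|^2=\tfrac12\big(|\eta(\partial_x)|^2+|\eta(\partial_y)|^2\big)\,dx\wedge dy .$$
Given also an odd map $N:\hat\Sigma\to\mathbb S^2$, we set
$$\eta'=\tfrac12(\eta-N{*\eta}),\qquad \eta''=\tfrac12(\eta+N{*\eta}).$$
These are complementary projections that preserve parity. They commute with left multiplication by $N$ and with right multiplication by functions. We have $\eta''=0$ if and only if $*\eta=N\eta$. At each point, such a form is either zero or injective and conformal. Finally,
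$$n(N)=\frac1{4\pi}\int_\Sigma\langle N,N_x\times N_y\rangle\,dx\wedge dy$$
is invariant under homotopies of odd maps.

### 2.2. The left normal

A pointwise injective $1$-form $\theta$ induces a conformal structure $J$ and an odd map $N=\theta(\partial_y)\theta(\partial_x)^{-1}$ into $\mathbb S^2$. They are characterized by $*\theta=N\theta$. We put
$$\mathcal E(\theta)=\int_\Sigma|(dN)'|^2 .$$
If $a$ is a nowhere vanishing function, then $\theta a$ has the same $J$ and $N$. Hence
$$\mathcal E(\theta a)=\mathcal E(\theta). \tag{2.1}$$
For an immersion $f$ and $\theta=df$ we write $J_f$ and $N_f$. The map $N_f$ is the *left normal* of $f$.

**Lemma 2.1** (cf. [BFLPP02, Ch. 7]). *We have $\mathcal W(f)=\mathcal E(df)$ and*
$$\mathcal E=4\pi n(N)+\int_\Sigma|(dN)''|^2=2\pi n(N)+\frac12\int_\Sigma|dN|^2. \tag{2.2}$$

*Proof.* Differentiating $f_y=Nf_x$ and $f_x=-Nf_y$ gives
$$f_{xx}+f_{yy}=N(N_x-NN_y)f_x .$$
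Since $\vec H=|f_x|^{-2}(f_{xx}+f_{yy})$, it follows that $\frac14|\vec H|^2d\mu=|(dN)'|^2$. Moreover,
$$|(dN)'|^2-|(dN)''|^2=\langle N,N_x\times N_y\rangle\,dx\wedge dy,\qquad |(dN)'|^2+|(dN)''|^2=|dN|^2 .$$
Integration gives (2.2). $\square$

The Jacobian of $N_f$ is $K\pm K^\perp$, where $K$ and $K^\perp$ are the Gauss and normal curvatures and the sign is fixed by the orientation of $\mathbb H$, see [BFLPP02, Ch. 7]. Thus $n(N_f)=\frac12(\chi\pm e(f))$. A reflection of $\mathbb R^4$ changes the sign of $e$ and preserves $\mathcal W$. We may therefore assume from now on that our immersions satisfy
$$n(N_f)=n:=\tfrac12(\chi+|e|),\qquad\text{and we set}\qquad m:=n+\tfrac12\chi=\chi+\tfrac12|e| .$$
Then (1.1) reads $\mathcal W\ge4\pi n$, and (1.2) reads $m\ge2$.

### 2.3. Quaternionic Cauchy–Riemann operators

Fix an odd map $N$ with $n(N)=n$. To a conformal structure $J$ and a $1$-form $\alpha$ we associate the operator
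$$D\psi=D_{J,\alpha}\psi=(d\psi+\alpha\psi)'' ,$$
which maps functions to forms of type $''$. It is right $\mathbb H$-linear and satisfies
$$D(\psi h)=(D\psi)h+(\psi\,dh)''. \tag{2.3}$$
There is a unique decomposition
$$\alpha=\gamma-\tfrac12N\,dN+q,\qquad N\gamma=\gamma N,\quad Nq=-qN. \tag{2.4}$$
The connection $d+\gamma-\frac12N\,dN$ commutes with $N$. Therefore $\frac12(D+NDN)$ is left multiplication by $q''$. We define
$$\mathcal W(J,\alpha)=4\pi n+4\int_\Sigma|q''|^2 .$$
For an immersion $f$, we write $D_f$ for the operator formed with $N_f$, $J_f$ and $\alpha=0$.

For $p\in\Sigma$ put $\operatorname{jet}_p\psi=(\psi(p),(d\psi)'(p))$. This takes values in a quaternionic vector space of dimension two. If $D\psi=0$, then $\operatorname{jet}_p\psi=0$ means exactly that $\psi(p)=0$ and $d\psi(p)=0$.

**Definition 2.2.** A pair $(\psi_1,\psi_2)$ in $\ker D$ is *admissible* if $\operatorname{jet}_p(\psi_1u_1+\psi_2u_2)\ne0$ for all $p\in\Sigma$ and all $u\in\mathbb H^2\setminus\{0\}$.

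For an admissible pair, $\operatorname{jet}_p$ is injective on the span of $\psi_1,\psi_2$, and hence onto. In particular, $\psi_1$ and $\psi_2$ have no common zero.

The next statement is the correspondence of [PP98, FLPP01] in the form we need.

**Proposition 2.3.**

1. *If $(\psi_1,\psi_2)$ is admissible for $D_{J,\alpha}$ and $\psi_1$ has no zeros, then $f=\psi_1^{-1}\psi_2$ is an immersion with $J_f=J$ and $\mathcal W(f)=\mathcal W(J,\alpha)$.*
2. *Every immersion $f$ with $n(N_f)=n$ arises in this way, from an operator conjugate to $D_f$.*

*Proof.* (1) By (2.3) we have $(\psi_1df)''=0$. This says that $*df=\tilde N\,df$ with $\tilde N=\psi_1^{-1}N\psi_1$. If $df(p)=0$, then $\psi_2-\psi_1f(p)$ has zero jet at $p$, which is excluded. So $f$ is an immersion with $J_f=J$ and $N_f=\tilde N$. Since $\psi_1:\Sigma\to\mathbb H\setminus\{0\}$ is null-homotopic, $n(N_f)=n$.

Again by (2.3), $D(\psi_1h)=\psi_1D_fh$. For $D_f$ the form $q$ in (2.4) is $\frac12N_f\,dN_f$. Comparing the anticommuting parts of the two operators gives
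$$\psi_1^{-1}q''\psi_1=\tfrac12N_f(dN_f)'',$$
where the right side is formed with $N_f$. Hence $|(dN_f)''|^2=4|q''|^2$, and (2.2) gives the energy.

(2) Odd maps are sections of an $\mathbb S^2$-bundle over $\Sigma$. Choose a cell decomposition of $\Sigma$ with a single $2$-cell. After a homotopy, $N$ and $N_f$ agree on the $1$-skeleton, and their difference in $\pi_2(\mathbb S^2)$ is $n(N_f)-n(N)=0$. So there is a smooth homotopy $N_t$ of odd maps from $N$ to $N_f$.

Solve $\dot u_t=\frac12N_t\dot N_tu_t$ with $u_0=1$. The functions $u_t$ are even and of unit length, and $N_t=u_tNu_t^{-1}$. Put $u=u_1$, $J=J_f$ and $\alpha=u^{-1}du$. Then $D(u^{-1}h)=u^{-1}D_fh$, and $(u^{-1},u^{-1}f)$ is the required pair. $\square$

We also need some linear theory, in which $D^*$ denotes a formal adjoint.

**Lemma 2.4** (Proof in Appendix A). *Every operator $D=D_{J,\alpha}$ has the following properties.*

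1. *It is elliptic, of real index $4m$.*
2. *Nontrivial solutions of $D\psi=0$ and of $D^*\varphi=0$ have isolated zeros.*
3. *For every $p\in\Sigma$, each value of $\operatorname{jet}_p$ is attained by a solution of $D\zeta=0$ defined near $p$.*

## 3. Regular homotopies with monotone energy

Throughout Sections 3.1–3.4 we assume $m\ge2$. We first move the two given immersions slightly, in the right direction for the energy, to immersions whose operators are surjective. We then join these by a path of operators.

### 3.1. Obstructed immersions

We call an immersion $f$ *unobstructed* if $D_f$ is surjective. The kernel and cokernel of $D_f$ have the following description.

**Lemma 3.1.** *A function $h$ lies in $\ker D_f$ if and only if $dh=df\,a$ for some function $a$. Under the pairing $\operatorname{Re}\int_\Sigma\omega\wedge\eta$, the cokernel of $D_f$ is dual to*
$$\mathcal K_f=\{\omega\text{ an odd }1\text{-form}:\ \omega\wedge df=0,\ d\omega=0\}.$$
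*Nonzero elements of $\mathcal K_f$ have isolated zeros.*

*Proof.* A form with $*\eta=N_f\eta$ is determined by $\eta(\partial_x)$. So these forms are exactly the multiples $df\,a$.

The condition $\omega\wedge df=0$ is equivalent to $*\omega=\omega N_f$. Pointwise, these $\omega$ form the annihilator of the forms of type $'$, and hence the dual of the forms of type $''$. For such $\omega$,
$$\operatorname{Re}\int_\Sigma\omega\wedge D_fh=\operatorname{Re}\int_\Sigma\omega\wedge dh=\operatorname{Re}\int_\Sigma d\omega\;h .$$
Thus $d\omega=0$ is the adjoint equation, and Lemma 2.4(2) applies. $\square$

The kernel always contains the functions $c+fa$ with constant $a,c\in\mathbb H$, which we call *trivial*. They form a space of quaternionic dimension two. If $\mathcal K_f\neq0$, then $\dim_{\mathbb H}\ker D_f>m\ge2$, so the kernel also contains nontrivial elements.

For $\omega\in\mathcal K_f$, a function $v$, and $h\in\ker D_f$ with $dh=df\,a$, we define
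$$B(\omega,v,h)=\operatorname{Re}\int_\Sigma\omega\wedge dv\,a .$$
The next lemma is the main observation behind the treatment of the two ends.

**Lemma 3.2** (Nondegeneracy). *For every nonzero $\omega\in\mathcal K_f$ there are a function $v$ and $h\in\ker D_f$ with $B(\omega,v,h)\ne0$.*

*Proof.* Choose a nontrivial $h\in\ker D_f$ and write $dh=df\,a$. Suppose that $B(\omega,v,h\lambda)=0$ for all $v$ and all $\lambda\in\mathbb H$. Then $\int_\Sigma\omega\wedge dv\,a=0$ for all $v$. Since $\omega$ is closed, Stokes' theorem gives $\int_\Sigma\omega v\wedge da=0$ for all $v$. Hence $\omega\mu\wedge da=0$ at every point, for every $\mu\in\mathbb H$. Using $*\omega=\omega N_f$, this reads
$$\omega(\partial_x)\,\big(\mu a_y-N_f\,\mu\,a_x\big)=0 .$$

Consider a point where $\omega\ne0$, so that $\omega(\partial_x)\neq0$. The choice $\mu=1$ gives $a_y=N_fa_x$. A nonzero $\mu$ anticommuting with $N_f$ gives $a_y=-N_fa_x$. So $da=0$ at this point. The zeros of $\omega$ are isolated, and therefore $a$ is constant. Then $h$ is trivial, a contradiction. $\square$

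**Proposition 3.3.** *Every immersion is a $C^\infty$-limit of unobstructed immersions.*

*Proof.* In a given open set of immersions, choose $f$ for which $\dim\mathcal K_f$ is least. Let $v$ be any function. By minimality and upper semicontinuity, $\dim\mathcal K_{f+sv}$ is constant for small $s$. So the kernels of $D_{f+sv}$ form a smooth vector bundle, and every $h\in\ker D_f$ extends to a smooth family $h_s$ with
$$dh_s=(df+s\,dv)\,a_s .$$
Differentiating at $s=0$ yields $d\dot h=dv\,a+df\,\dot a$. We wedge from the left with $\omega\in\mathcal K_f$ and integrate. Since $d\omega=0$ and $\omega\wedge df=0$, we obtain $B(\omega,v,h)=0$. As $v$ and $h$ were arbitrary, Lemma 3.2 shows that $\mathcal K_f=0$. $\square$

### 3.2. Leaving a critical point

We write $\delta\mathcal W_f$ and $\delta^2\mathcal W_f$ for the first and second derivatives of $\mathcal W$ on the vector space of functions.

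**Proposition 3.4.** *If $\delta\mathcal W_f=0$ and $\mathcal W(f)>4\pi n$, then $\delta^2\mathcal W_f$ is negative in some direction.*

*Proof.* **Step 1. The first variation.** After an integration by parts, the first variation of $\mathcal E$ takes the form
$$\delta\mathcal E_\theta(\eta)=\operatorname{Re}\int_\Sigma\omega_\theta\wedge\eta$$
with a unique smooth odd $1$-form $\omega_\theta$. Differentiating (2.1) with respect to $a$ and with respect to $\theta$ gives
$$\omega_\theta\wedge\theta=0,\qquad \omega_{\theta a}=a^{-1}\omega_\theta. \tag{3.1}$$
Put $\omega=\omega_{df}$. The condition $\delta\mathcal W_f=0$ says that $d\omega=0$. (This is a version of the conservation law for Willmore surfaces, cf. [BFLPP02, Riv08].) Hence $\omega\in\mathcal K_f$.

**Step 2. The form $\omega$ is not zero.** Every variation $(J_s,N_s)$ of $(J_f,N_f)$ is induced by a variation of $df$ through injective forms, namely by the forms $(df)'$ computed with $(J_s,N_s)$. Suppose that $\omega=0$. By (2.2), the Dirichlet energy of $N_f$ is then critical under variations of both the map and the conformal structure. So $N_f$ is harmonic and weakly conformal.

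Such a map between surfaces is holomorphic or antiholomorphic on each component, see [EL78]. Thus $(dN_f)'\equiv0$ or $(dN_f)''\equiv0$. The first case gives $\mathcal W(f)=0$ and the second gives $\mathcal W(f)=4\pi n$. Both contradict $\mathcal W(f)>4\pi n>0$.

**Step 3. The second variation.** Take $v$ and $h$ from Lemma 3.2, with $dh=df\,a$. Then $d(f+sh)=df\,(1+sa)$. By (2.1), $\mathcal W(f+sh)$ is constant for small $s$, so $\delta^2\mathcal W_f(h,h)=0$. By (3.1),
$$\delta\mathcal W_{f+sh}(v)=\operatorname{Re}\int_\Sigma(1+sa)^{-1}\omega\wedge dv .$$
Differentiation at $s=0$ gives $\delta^2\mathcal W_f(h,v)=-B(\omega,v,h)\ne0$. Therefore $\delta^2\mathcal W_f(v+\rho h,v+\rho h)$ is a nonconstant affine function of $\rho\in\mathbb R$, and it takes negative values. $\square$

For Willmore spheres in $\mathbb R^3$, instability is known from the index computations in [HMB19], which use a different method.

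**Lemma 3.5.** *Let $f$ be an immersion and $\varepsilon>0$. There is a regular homotopy from $f$ to an unobstructed immersion along which $\mathcal W$ increases strictly, by less than $\varepsilon$ in total. If $\mathcal W(f)>4\pi n$, there is also one along which $\mathcal W$ decreases strictly, by less than $\varepsilon$ in total.*

*Proof.* We first find $v$ and $s_0>0$ such that $\frac d{ds}\mathcal W(f+sv)$ has the required strict sign on $(0,s_0]$. This is clear if $\delta\mathcal W_f\ne0$. Otherwise we need a direction in which $\delta^2\mathcal W_f$ has that sign. For the negative sign we use Proposition 3.4.

For the positive sign, take a coordinate disc, a unit normal field $\nu$ on it, and a nonzero real cutoff function $\phi$ supported in it. Put $v_k=k^{-2}\phi\cos(kx)\,\nu$. Then $v_k\to0$ in $C^1$, with bounded second derivatives. If $g^{ij}$ denotes the inverse induced metric, the integrand of $\mathcal W$ is $\frac14|g^{ij}(\partial_i\partial_jf)^\perp|^2\,d\mu$. Hence
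$$\delta^2\mathcal W_f(v_k,v_k)\longrightarrow\frac14\int_\Sigma(g^{11})^2\phi^2\,d\mu>0 ,$$
and $v=v_k$ works for large $k$.

Shrink $s_0$ so that all $f+sv$ with $0\le s\le s_0$ are immersions and the total change of energy is less than $\varepsilon$. Let $b$ be a smooth real function with $b=0$ on $[0,s_0/2]$ and $b(s_0)=1$. By Proposition 3.3 there are unobstructed immersions $\tilde f$ arbitrarily close to $f+s_0v$. If $\tilde f$ is close enough, then the path
$$s\mapsto f+sv+b(s)\,(\tilde f-f-s_0v)$$
consists of immersions, and the derivative of its energy still has the required sign on $(0,s_0]$. $\square$

### 3.3. General position

We now turn paths of operators into regular homotopies. The argument follows the usual pattern of transversality for Cauchy–Riemann operators, cf. [MS12]. Its point is that branch points occur in codimension two.

**Proposition 3.6.** *Let $(J_t,\alpha_t)_{t\in[0,1]}$ be a smooth path and $D_t=D_{J_t,\alpha_t}$. Suppose that $D_0$ and $D_1$ are surjective and represent immersions $g_0$ and $g_1$ as in Proposition 2.3(1). Then there are regular homotopies $(g_t)$ from $g_0$ to $g_1$ for which $t\mapsto\mathcal W(g_t)$ is arbitrarily close in $C^1([0,1])$ to $t\mapsto\mathcal W(J_t,\alpha_t)$.*

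*Proof.* We identify the target bundles of the operators $D_t$ with a fixed one, smoothly in $t$ and $\mathbb H$-linearly. We also fix $L^2$-products that are invariant under right multiplication by unit quaternions. Replacing $\alpha_t$ by $\alpha_t+\beta_t$ adds to $D_t$ the operator $\psi\mapsto\beta_t''\psi$. All perturbations below vanish for $t$ near $0$ and $1$.

**Step 1. Surjectivity.** The set
$$Z=\{(t,\varphi):\ D_t^*\varphi=0,\ \|\varphi\|_{L^2}=1\}$$
is compact in $(0,1)\times W^{1,2}$ by elliptic estimates. Let $(t,\varphi)\in Z$. Suppose that $\psi\in\ker D_t$ is orthogonal to $(\beta'')^*\varphi$ for all $\beta$. Where $\psi\ne0$, the form $\beta''\psi$ takes arbitrary values of type $''$. So $|\varphi||\psi|\equiv0$, and Lemma 2.4(2) gives $\psi=0$. Hence the sections $(\beta'')^*\varphi$ span the cokernel of $D_t^*$.

By compactness there is a family $\beta_{t,s}$, linear in $s\in\mathbb R^k$, such that
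$$(t,\varphi,s)\longmapsto(D_t+\beta''_{t,s})^*\varphi\in L^2,\qquad \|\varphi\|_{L^2}=1,$$
is a submersion along $Z\times\{0\}$. By elliptic estimates, all its zeros with $|s|$ small are close to this set. They therefore form a manifold of dimension
$$1+k+(-4m-1)<k .$$
Its projection to $\mathbb R^k$ is a null set. So for almost every small $s$, all the perturbed operators are surjective. We choose such an $s$ and keep the notation $D_t$.

**Step 2. Admissible pairs.** The kernels now form a smooth quaternionic vector bundle of rank $m\ge2$ over $[0,1]$. The space of linearly independent pairs in $\mathbb H^m$ is connected. So the pairs representing $g_0$ and $g_1$ extend to a smooth family of independent pairs $(\psi_{1,t},\psi_{2,t})$ in $\ker D_t$. For $u\in\mathbb S^7\subset\mathbb H^2$ put $\psi_{t,u}=\psi_{1,t}u_1+\psi_{2,t}u_2$. The set
$$Y=\{(p,t,u):\ \operatorname{jet}_p\psi_{t,u}=0\}$$
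is compact in $\Sigma\times(0,1)\times\mathbb S^7$.

Let $G_t$ be the right inverse of $D_t$ with range orthogonal to the kernel. For small forms $\beta_t$ and small $\kappa_{1,t},\kappa_{2,t}\in\ker D_t$, the functions
$$(1+G_t\beta_t'')^{-1}(\psi_{l,t}+\kappa_{l,t}),\qquad l=1,2, \tag{3.2}$$
are independent solutions of $(D_t+\beta''_t)\psi=0$. To first order, this perturbation changes $\psi=\psi_{t,u}$ by
$$\kappa-G_t(\beta_t''\psi),\qquad \kappa=\kappa_{1,t}u_1+\kappa_{2,t}u_2. \tag{3.3}$$
Here $\kappa$ can be any element of $\ker D_t$.

We claim that for $(p,t,u)\in Y$ the jet of (3.3) at $p$ can be prescribed arbitrarily. By Lemma 2.4(3), there is a local solution with the prescribed jet. Cut it off to obtain a global function $\zeta$ that solves $D_t\zeta=0$ near $p$ and whose support contains no zero of $\psi$ other than $p$. This is possible by Lemma 2.4(2). Then
$$\beta_t=-(D_t\zeta)\,\psi^{-1}$$
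is a smooth form of type $''$, and $\kappa=\zeta+G_t(\beta_t\psi)$ lies in $\ker D_t$. With these choices (3.3) equals $\zeta$, which proves the claim.

By compactness of $Y$, we obtain a family of perturbations (3.2), depending on $s\in\mathbb R^k$, such that the jet of the perturbed $\psi_{t,u}$ is transverse to zero for $|s|$ small, as a function of $(p,t,u,s)$. The jet has eight real components, so its zero set is a manifold of dimension
$$2+1+7+k-8=k+2 .$$
The unit quaternions act freely on this manifold by $u\mapsto u\lambda$, and they leave $s$ fixed. The quotient has dimension $k-1$, so its projection to $\mathbb R^k$ is a null set. For almost every small $s$, the perturbed pair is therefore admissible for all $t$. We choose such an $s$ and again keep the notation.

**Step 3. Avoiding the point at infinity.** Replace $\psi_{1,t}$ by $\psi_{1,t}+t(1-t)\psi_{2,t}\,c$ with $c\in\mathbb H$. This preserves admissibility. The two functions of an admissible pair have no common zero. So a zero of the new function at $(p,t)$, with $0<t<1$, forces $\psi_{2,t}(p)\ne0$ and
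$$c=-\frac{\psi_{2,t}(p)^{-1}\psi_{1,t}(p)}{t(1-t)} .$$
These values form the smooth image of a three-dimensional manifold, which is a null set in $\mathbb H$. We choose $c$ outside it.

By Proposition 2.3(1), $g_t=\psi_{1,t}^{-1}\psi_{2,t}$ is now a regular homotopy from $g_0$ to $g_1$, and its energy is that of the perturbed operators. The perturbations in Steps 1 and 2 can be taken arbitrarily small in $C^1([0,1]\times\Sigma)$. This gives the assertion about the energy. $\square$

### 3.4. Proof of Theorems 1.2 and 1.3

*Proof of Theorem 1.2.* We have $\mathcal W(f_0)>\mathcal W(f_1)\ge4\pi n$. By Lemma 3.5 we can deform $f_0$ with strictly decreasing energy, and $f_1$ with strictly increasing energy, to unobstructed immersions $g_0$ and $g_1$ such that
$$\mathcal W(g_0)>\mathcal W(g_1)>4\pi n .$$
It remains to join $g_0$ to $g_1$. By Proposition 2.3(2), they are represented by surjective operators formed with the same map $N$. Let $(J_0,\gamma_0,q_0)$ and $(J_1,\gamma_1,q_1)$ be their data as in (2.4). Neither $q_0''$ nor $q_1''$ vanishes identically.

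We first join the two triples by a smooth path $(J_t,\gamma_t,r_t)$ with $r_t''\not\equiv0$ for all $t$. Choose a nonzero form $r$ that anticommutes with $N$ and has rank at most one at each point. For example, take $r=\mu\,d\phi$, where $\phi$ is a real cutoff function on a disc and $\mu$ is a unit imaginary function orthogonal to $N$ there. Then $r''\not\equiv0$ for every conformal structure.

For fixed $J$, the linear map $q\mapsto q''$ has infinite rank, so the complement of its kernel is connected by polygonal paths. We can therefore proceed in three stages:

- move $q_0$ to $r$, keeping $(J_0,\gamma_0)$ fixed;
- move $(J_0,\gamma_0)$ to $(J_1,\gamma_1)$, keeping $r$ fixed;
- move $r$ to $q_1$, keeping $(J_1,\gamma_1)$ fixed.

After a reparametrization this gives a smooth path as required.

Now define $c(t)>0$ by
$$4\pi n+4c(t)^2\int_\Sigma|r_t''|^2=(1-t)\,\mathcal W(g_0)+t\,\mathcal W(g_1).$$
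The function $c$ is smooth, and $c(0)=c(1)=1$. Put
$$\alpha_t=\gamma_t-\tfrac12N\,dN+c(t)\,r_t .$$
Then $\mathcal W(J_t,\alpha_t)$ has constant negative derivative. Proposition 3.6 yields a regular homotopy from $g_0$ to $g_1$ whose energy has negative derivative.

We concatenate the three homotopies, the one starting at $f_1$ being run backwards. A strictly increasing reparametrization that is flat at the two junctions makes the result smooth. $\square$

*Proof of Theorem 1.3.* Let $f_0,f_1\in\mathcal I_e(\Lambda)$. If their energies differ, we apply Theorem 1.2. If their energies are equal and greater than $4\pi n$, Lemma 3.5 provides an immersion $g$ of smaller energy in the same class, and Theorem 1.2 joins both to $g$. If both energies equal $4\pi n$, Lemma 3.5 provides $g$ with $4\pi n<\mathcal W(g)<\Lambda$, and Theorem 1.2 joins $g$ to both. $\square$

**Remark 3.7.** Suppose that $f_0$ and $f_1$ are unobstructed, induce the same conformal structure, and satisfy $\mathcal W(f_0)>\mathcal W(f_1)>4\pi n$. Then Lemma 3.5 is not needed and $J_t$ can be kept constant. In this case the homotopy of Theorem 1.2 can be chosen to consist of conformal immersions.

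### 3.5. Necessity of a condition on the Euler number

We use the theorem of Li and Yau [LY82] that an immersion with $\mathcal W<8\pi$ is an embedding.

*Proof of Proposition 1.5.* Let $f(x,y)=(e^{ix},e^{iy})\in\mathbb C^2$ be the Clifford torus, and let $\sigma(x,y)=(x+y,y)$. Both $f$ and $f\circ\sigma$ have energy $2\pi^2$ and normal Euler number zero. A path between them in $\mathcal I_0(\Lambda)$ would consist of embeddings. By isotopy extension, $\sigma$ would then extend to an orientation-preserving diffeomorphism of $\mathbb S^4$.

However, a diffeomorphism of the unknotted torus that extends in this way must preserve the Rokhlin quadratic form, see [Mon83, Hir02]. This form vanishes on the two coordinate circles and is nonzero on their sum. So $\sigma$ does not preserve it, a contradiction. $\square$

## 4. An application: Knotted projective planes

An embedded projective plane in $\mathbb R^4$ has normal Euler number $\pm2$, by Massey's theorem [Mas69]. Both values are realized by the Veronese surface and its mirror image. These have energy $6\pi$ and represent the two unknotted isotopy classes.

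Other isotopy classes exist. Miyazawa [Miy23] has even constructed smoothly knotted projective planes that are topologically unknotted. The Willmore energy detects all of them.

**Theorem 4.1.** *Every smooth embedding $f:\mathbb{RP}^2\to\mathbb R^4$ with $\mathcal W(f)\le8\pi$ is smoothly isotopic to the Veronese surface or to its mirror image. Equivalently, every smoothly knotted projective plane has $\mathcal W>8\pi$.*

*Proof.* Since $\chi=1$ and $|e(f)|=2$, condition (1.2) holds, and (1.1) gives $\mathcal W(f)\ge6\pi$. Let $v$ be a Veronese embedding, reflected if necessary so that $e(v)=e(f)$.

If $\mathcal W(f)>6\pi$, Theorem 1.2 gives a regular homotopy $(f_t)$ from $f$ to $v$ with $\mathcal W(f_t)<8\pi$ for all $t>0$. If $\mathcal W(f)=6\pi$, Theorem 1.3 with $\Lambda=7\pi$ gives one as well. By the Li–Yau inequality all $f_t$ are embeddings, so $(f_t)$ is an isotopy. $\square$

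## Appendix A. On Cauchy–Riemann type operators

*Proof of Lemma 2.4.* On a conformal coordinate disc in $\hat\Sigma$ write $N=uiu^{-1}$, with $u$ a smooth function of unit length. Then
$$u^{-1}D(u\psi)(\partial_x)=\tfrac12(\psi_x+i\psi_y)+A\psi$$
for a smooth $\mathbb H$-valued function $A$. We regard $\mathbb H$ as $\mathbb C^2$ by left multiplication with $i$. In this way $D$ becomes $\bar\partial$ plus a real-linear term of order zero. After complex conjugation, the adjoint has the same form. Ellipticity follows, and (2) is a consequence of the Carleman similarity principle [MS12, Section 2.3].

For (3), rescale the disc around $p$ so that $A$ is small in $C^{0,1/2}$ on the closed unit disc. The Cauchy transform $T:C^{0,1/2}\to C^{1,1/2}$ is a bounded right inverse of $\bar\partial$. For $a,b\in\mathbb C^2$, the function
$$\zeta=(1+TA)^{-1}(a+zb)$$
solves the equation and is smooth in the interior. The real-linear map $(a,b)\mapsto(\zeta(0),\partial\zeta(0))$ is close to the identity, and hence onto. This proves (3).

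To compute the index we may assume $q=0$, so that $D$ commutes with $N$. Consider the bundle
$$L=\{\psi\in\mathbb H:\ N\psi=\psi i\}$$
over $\hat\Sigma$. It is a complex line bundle under right multiplication by $i$. Its degree is the mapping degree of $N$, see [FLPP01], and so its total degree on $\hat\Sigma$ is $2n$. The operator $D$ restricts to a $\bar\partial$-operator on $L$.

Since $N$ is odd, we have $\mathbb H=L_p\oplus L_{\tau(p)}$ for every $p\in\hat\Sigma$. Thus $\xi\mapsto\xi+\tau^*\xi$ identifies sections of $L$ with even functions, and likewise $L$-valued $(0,1)$-forms with even forms of type $''$. Under these identifications $D$ becomes the $\bar\partial$-operator of $L$. By the Riemann–Roch theorem, its real index is
$$2\big(2n+\tfrac12\chi(\hat\Sigma)\big)=4n+2\chi=4m. \qquad\square$$
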